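\documentclass[11pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cc}[1]{\mathsf{#1}}

\begin{document}

\title{A Short Proof of Log-space Isolation for\\ $K_{3,3}$-free and $K_5$-free Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arora, Gupta, Gurjar and Tewari showed that if a bipartite graph excludes $K_{3,3}$ or $K_5$ as a minor, then polynomially bounded weights isolating a perfect matching can be found in log-space. We give a short proof of their theorem. Our weights are a single sum over the nodes of a clique-sum decomposition, and they give nonzero circulation to every cycle of the input graph. The earlier proofs rebuild the graph with gadgets and balance the decomposition by a recursive search for centers. A telescoping identity makes the gadgets unnecessary, and an explicit formula in the subtree sizes replaces the recursion.
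\end{abstract}

\section{Introduction}

The Isolation Lemma of Mulmuley, Vazirani and Vazirani \cite{MVV87} is a basic tool in the parallel and space complexity of perfect matching. It concerns the following notion.

\begin{definition}
A weight assignment $E \to \N$ on a graph $G(V,E)$ is \emph{isolating} if no two distinct perfect matchings of $G$ both have minimum weight.
\end{definition}

Small random weights are likely to be isolating, and this puts perfect matching in $\cc{RNC}$ \cite{MVV87}. If polynomially bounded isolating weights can be found in log-space, the decision problem lies in $\cc{SPL}$, a subclass of $\cc{NC}^2$ \cite{ARZ99}. Such constructions are known for bipartite graphs that are planar \cite{DKR10,TV12} or have bounded genus \cite{DKTV12}. For all bipartite graphs, Fenner, Gurjar and Thierauf \cite{FGT16} achieve isolation with quasi-polynomial weights. Bipartite matching has recently been placed in $\cc{NC}$ \cite{CGGRT26} (see also \cite{KS26}), but to our knowledge that algorithm does not yield isolating weights.

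Call a graph \emph{$H$-free} if it has no $H$ minor. We give a new proof of the following theorem.

\begin{theorem}[Arora, Gupta, Gurjar and Tewari \cite{AGGT16}]
\label{thm:main}
There is a log-space algorithm that, given a bipartite graph which is $K_{3,3}$-free or $K_5$-free, outputs a polynomially bounded isolating weight assignment.
\end{theorem}

As they observe, the reductions of \cite{ARZ99,DKR10} then give the following.

\begin{corollary}[\cite{AGGT16}]
On these graphs, deciding whether a perfect matching exists is in $\cc{SPL}$. Finding one, even one of minimum cost under polynomially bounded costs, is in $\cc{FL}^{\cc{SPL}}$.
\end{corollary}

We know of two earlier proofs. The original one decomposes the graph into planar and constant-sized components. It then splits vertices and inserts gadgets until the separating sets are disjoint, and contracts the virtual edges so that they receive no weight. It builds a shallow ``working tree'' by a recursion tailored to log-space. Finally it combines two weight functions, one for cycles within a component and one for the rest. Datta et al.\ \cite{DGJMST21} extended the theorem to every excluded minor that can be drawn with one crossing, building on the bounded treewidth case \cite{DKMTVZ20}. Their proof retains gadgets, the working tree and the two weight functions, and adds a second auxiliary graph from which the weights are pulled back.

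\paragraph{Main Idea:}
We keep the strategy of \cite{AGGT16}. Each node of the decomposition contributes to the circulation of a cycle, and one node outweighs all the others. The contribution comes from powers of two at a small node. At a planar node it comes from face weights that reflect what is attached nearby. Two changes shorten the argument.

First, we make every edge of $G$ a leaf of the tree, as in a branch decomposition \cite{RS91}. At a node $t$ we consider the incidence graph between the branches at $t$ and their separating sets. \emph{Any} skew-symmetric weights on this \emph{local graph} lift to $G$ by a two-term formula. Under the lift, a cycle of $G$ receives either zero or the circulation of one simple cycle of the local graph, however the separating sets overlap. So $G$ is never modified, no edge has to be kept at weight zero, and one argument covers all cycles.

Second, we build no working tree. Let $s$ be the size of the subtree at $t$, and $h$ the size of the largest subtree at a child of $t$. The scale of $t$ is determined by the largest power of two dividing an integer in $(h^2,s^2]$. We show that every connected set of nodes has a unique node of largest scale.

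Apart from standard log-space graph algorithms, the only result we assume is the decomposition theorem that \cite{AGGT16} also starts from (Theorem~\ref{thm:decomp}). Section~\ref{sec:prelim} defines component trees and local graphs. Section~\ref{sec:circ} constructs the weights from a suitable tree, and Section~\ref{sec:free} supplies that tree for $K_{3,3}$-free and $K_5$-free graphs.

\section{Preliminaries}
\label{sec:prelim}

Input graphs are simple, and cycles have no repeated vertices. We use the facts that undirected connectivity, spanning forests and planar embeddings are computable in log-space \cite{Rei08,NT95,AM04}, and that log-space functions are closed under composition.

A \emph{skew-symmetric} weight function assigns integers $w(u,v)=-w(v,u)$ to the two directions of each edge $uv$. The \emph{circulation} $w(C)$ of an oriented cycle $C$ is the sum of the weights along it. We include the proof of the standard link with isolation.

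\begin{lemma}[\cite{DKR10,TV12}]
\label{lem:isolate}
Let $G$ be bipartite with sides $V_1,V_2$. Let $w$ be skew-symmetric, with $\abs{w}\le W$ on every edge and $w(C)\neq0$ for every cycle $C$. Then giving the edge $uv$, with $u\in V_1$, the weight $w(u,v)+W+1$ is isolating.
\end{lemma}
\begin{proof}
The symmetric difference of two distinct minimum weight perfect matchings contains a cycle $C$ that alternates between them. Either matching can be switched along $C$, so the two halves of $C$ have equal weight. The difference of their weights is $\pm w(C)\ne0$, a contradiction.
\end{proof}

\subsection{Component Tree}

We describe clique-sums in the language of tree decompositions.

\begin{definition}
A \emph{component tree} of $G(V,E)$ is a tree $T$ with a \emph{bag} $B_t\subseteq V$ at each node $t$, such that
\begin{itemize}[noitemsep]
\item the nodes whose bags contain a given vertex form a nonempty subtree;
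\item the two ends of each edge of $G$ lie together in some bag;
\item for each tree edge $a=tt'$, the \emph{separating set} $S_a=B_t\cap B_{t'}$ has at most three vertices.
\end{itemize}
The \emph{component} at $t$ is the simple graph obtained from $G[B_t]$ by making $S_a$ a clique for each tree edge $a$ at $t$.
\end{definition}

Throughout, ``subtree'' means any nonempty connected part of $T$, and an \emph{inner} node is one that is not a leaf. For a tree edge $a$ at $t$, the \emph{branch $a$ at $t$} consists of $a$ and all nodes and edges beyond it, as seen from $t$.

\subsection{Local Graphs}

\begin{definition}
The \emph{local graph} $L_t$ is the bipartite graph with $B_t$ on one side and the tree edges at $t$ on the other, in which $a$ is adjacent to the vertices of $S_a$.
\end{definition}

Thus every tree edge at $t$ is a vertex of degree at most three in $L_t$.

\section{Nonzero Circulation}
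\label{sec:circ}

Call a component tree \emph{tidy} if it satisfies two conditions.
\begin{enumerate}[noitemsep]
\item For each edge $e=uv$ of $G$, the tree has a leaf $\ell(e)$ with bag $\{u,v\}$.
\item Each local graph is planar or has at most $232$ edges.
\end{enumerate}
Any constant would do in place of $232$. This section proves the following theorem, in which $G$ need not be bipartite.

\begin{theorem}
\label{thm:circ}
Given a graph $G$ and a tidy component tree $T$ with $N$ nodes, one can compute in log-space a skew-symmetric weight function on $G$, bounded by $N^{O(1)}$, under which every cycle has nonzero circulation.
\end{theorem}

\subsection{Projections of a Cycle}

Fix an inner node $t$. We say that an edge $e$ of $G$ lies in the branch at $t$ that contains $\ell(e)$. Let $f$ be a skew-symmetric weight function on $L_t$, and put $f(v,a)=f(a,v)=0$ for all $v\in V\setminus S_a$. The \emph{lift} of $f$ is the skew-symmetric weight function on $G$ given by
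\[
\hat f(u,v)=f(u,a)+f(a,v),\qquad\text{where $a$ is the branch in which $uv$ lies.}
\]

For a cycle $C$ of $G$, let $T_C$ be the smallest subtree containing the leaves $\ell(e)$, $e\in C$. Removing these leaves from $T_C$ gives a subtree $U_C$, which consists of inner nodes of $T$.

\begin{lemma}
\label{lem:project}
If $t\notin U_C$, then $\hat f(C)=0$. If $t\in U_C$, then $\hat f(C)=f(C_t)$ for a cycle $C_t$ of $L_t$ whose vertices include all the edges of $T_C$ at $t$.
\end{lemma}
\begin{proof}
Consider a walk from $x$ to $y$ in $G$ whose edges all lie in branch $a$. At each intermediate vertex $v$, the terms $f(a,v)$ and $f(v,a)$ cancel. So the walk has $\hat f$-weight
\begin{equation}
\label{eq:telescope}
f(x,a)+f(a,y).
\end{equation}
If $t\notin U_C$, then all of $C$ lies in one branch, and \eqref{eq:telescope} with $x=y$ gives $\hat f(C)=0$.

If $t\in U_C$, the branches used by $C$ are given by the edges of $T_C$ at $t$, and there are at least two. Let $v_1,\dots,v_k$ be the vertices, in cyclic order, at which $C$ changes branch. Let $a_i$ be the branch of the segment from $v_i$ to $v_{i+1}$, with indices modulo $k$. The two edges of $C$ at $v_i$ have their leaves in the distinct branches $a_{i-1}$ and $a_i$. Every bag on the tree path between these leaves contains $v_i$, so $v_i\in S_{a_{i-1}}\cap S_{a_i}$.

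Two segments in the same branch $a$ would not be consecutive, so their ends would be four distinct vertices of $S_a$. Hence the $a_i$ are distinct, and $C_t=(v_1,a_1,v_2,a_2,\dots,v_k,a_k)$ is a cycle of $L_t$. Summing \eqref{eq:telescope} over the segments gives $\hat f(C)=f(C_t)$.
\end{proof}

\subsection{Weighting Scheme}
\label{sec:scheme}

We first weight a single local graph. The two cases below follow \cite{AGGT16}, and the passage from faces to edges goes back to Korwar \cite{Kor09}. Put $c=2^{232}$.

\begin{lemma}
\label{lem:local}
Suppose each tree edge $a$ at $t$ is given a positive integer mass $m(a)$, and let $M$ be the total mass. One can compute in log-space a skew-symmetric weight function $f$ on $L_t$, bounded by $cM$, such that every cycle $Z$ of $L_t$ satisfies
\[
\sum_{a\text{ on }Z} m(a)\;\le\;\abs{f(Z)}\;\le\; cM .
\]
\end{lemma}
\begin{proof}
If $L_t$ has at most $232$ edges, orient them arbitrarily and give them the weights $M,2M,4M,\dots$. A nonempty signed sum of distinct powers of two is nonzero, so $M\le\abs{f(Z)}\le cM$.

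Otherwise $L_t$ is planar, and we embed and weight each connected component separately. Let the \emph{area} of an inner face be the total mass on its boundary. Each $a$ lies on at most three faces, so the total area is at most $3M$.

Fix a spanning tree of the dual, and start with $f=0$. For each inner face $F$, follow the tree path from $F$ to the outer face. Add the area of $F$ to each edge that the path crosses, directed from the left of the path to its right, and subtract it in the opposite direction. No weight exceeds $3M$ in absolute value.

The number of times this path leaves the interior of $Z$, minus the number of times it enters, is $1$ if $F$ is inside $Z$ and $0$ otherwise. So for clockwise $Z$, the circulation $f(Z)$ is the area enclosed by $Z$. This is at most $3M$. It is at least the mass on $Z$, because each vertex of $Z$ lies on an enclosed face.
\end{proof}

The scales of the nodes come from the next lemma, which is proved in Section~\ref{sec:rank}.

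\begin{lemma}
\label{lem:rank}
For a tree with $N$ nodes, one can compute in log-space integer \emph{ranks} $0\le r(t)\le 2\log_2N$ such that every subtree has exactly one node of maximum rank.
\end{lemma}

Let $D_t$ be the largest subtree that contains $t$ and has no node of rank above $r(t)$. Let $R_t$ be the set of tree edges with at least one end in $D_t$.

\begin{observation}
\label{obs:disjoint}
If $t\ne t'$ have the same rank, then $R_t\cap R_{t'}=\emptyset$.
\end{observation}
\begin{proof}
Otherwise the nodes of $D_t\cup D_{t'}$ form a subtree whose maximum rank is attained twice.
\end{proof}

\paragraph{The weights:}
At an inner node $t$, let the mass $m_t(a)$ be the number of edges of $R_t$ in branch $a$. These masses are positive, since $a\in R_t$, and they sum to $\abs{R_t}$. Let $f_t$ be the function that Lemma~\ref{lem:local} gives for these masses. With $K=c+1$, define
\begin{equation}
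\label{eq:w}
w=\sum_{t\text{ inner}}K^{r(t)}\,\hat f_t .
\end{equation}

\begin{lemma}
\label{lem:nonzero}
Every cycle $C$ of $G$ has $w(C)\neq0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:project}, only the nodes of $U_C$ contribute to $w(C)$. Let $t$ be the node of maximum rank in $U_C$, so that $U_C\subseteq D_t$. Let $X$ be the set of edges of $R_t$ in those branches at $t$ that begin with an edge of $T_C$. Then $X\ne\emptyset$, and Lemmas~\ref{lem:project} and~\ref{lem:local} give
\[
\abs{\hat f_t(C)}\ge\abs{X},\qquad\qquad \abs{\hat f_{t'}(C)}\le c\,\abs{R_{t'}}\quad\text{for all }t'\in U_C .
\]

Let $t'\in U_C\setminus\{t\}$. The subtree $D_{t'}$ meets $D_t$ and has only ranks below $r(t)$. So it is contained in $D_t\setminus\{t\}$, within the branch at $t$ that contains $t'$. This branch begins with an edge of $T_C$, and therefore $R_{t'}\subseteq X$.

By Observation~\ref{obs:disjoint}, for each $i<r(t)$ the sets $R_{t'}$ with $t'\in U_C$ and $r(t')=i$ have total size at most $\abs X$. Since $c=K-1$,
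\[
\abs{w(C)}\;\ge\;K^{r(t)}\abs X-\sum_{i=0}^{r(t)-1}K^i\,c\,\abs X\;=\;\abs X\;>\;0. \qedhere
\]
\end{proof}

\subsection{Construction of the Ranks}
\label{sec:rank}

A labeling as in Lemma~\ref{lem:rank} is known as a node ranking \cite{IRV88}. Our formula uses heavy paths \cite{ST83}. Reading levels off the binary expansions of subtree sizes is in the spirit of the accelerated centroid decomposition of Cole and Vishkin \cite{CV88}.

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Root the tree, and let $s(t)$ be the number of descendants of $t$, including $t$. If $t$ has children, call one child with the largest value of $s$ \emph{heavy}, and let $h(t)$ be that value. Otherwise let $h(t)=0$. Define
\[
I_t=\{h(t)^2+1,\dots,s(t)^2\},\qquad r(t)=\max\{\,j : I_t\text{ contains a multiple of }2^j\,\}.
\]
Then $2^{r(t)}\le s(t)^2\le N^2$. Counting descendants and scanning $I_t$ take log-space.

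Let $U$ be a subtree. Starting at its node nearest the root, follow heavy children for as long as they lie in $U$, and call this path $P$. Any $z\in U\setminus P$ is a descendant of a non-heavy child $y$ of some $x\in P$, possibly with $z=y$. As $h(x)\ge s(y)$,
\[
\abs{I_x}\;\ge\;(h(x)+s(y))^2-h(x)^2\;\ge\;3s(y)^2\;\ge\;3s(z)^2\;>\;2^{r(z)+1}.
\]
So $I_x$ contains a multiple of $2^{r(z)+1}$, and $r(x)>r(z)$. Thus the maximum rank in $U$ is attained only on $P$.

The sets $I_x$, $x\in P$, partition an interval of positive integers. Exactly one integer in this interval is divisible by the highest power of two that occurs, because between two odd multiples of $2^j$ lies a multiple of $2^{j+1}$. So exactly one node of $P$ has maximum rank.
\end{proof}

\subsection{Complexity of the Weight Assignment}

Each $\hat f_t$ is bounded by $2c\abs{R_t}$. By Observation~\ref{obs:disjoint}, the sizes $\abs{R_t}$ sum to at most $N$ over the nodes of any one rank. Hence, on every edge,
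\[
\abs{w}\;\le\;2cN\sum_{0\le i\le2\log_2N}K^i\;\le\;2K\,N^{1+2\log_2K}.
\]
The same bound holds for all partial sums of \eqref{eq:w}, so all numbers have $O(\log N)$ bits.

The algorithm computes in turn the ranks, the masses, the functions $f_t$ and the sum \eqref{eq:w}. Membership in $D_t$ and membership in a branch are connectivity queries in a forest, so each of the four stages runs in log-space. Together with Lemma~\ref{lem:nonzero}, this proves Theorem~\ref{thm:circ}.

\section{$K_{3,3}$-free and $K_5$-free Graphs}
\label{sec:free}

We start from the structure theorems of Wagner and Asano, in the log-space form due to Thierauf and Wagner, and to Straub, Thierauf and Wagner.

\begin{theorem}[\cite{Wag37,Asa85,TW14,STW14}]
\label{thm:decomp}
Given a biconnected graph that is $K_{3,3}$-free or $K_5$-free, one can compute in log-space a component tree in which each component either has at most $8$ vertices or is connected and planar.
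\end{theorem}

For $K_{3,3}$-free graphs this is the tree of triconnected components, which are planar or $K_5$ \cite[Lemma~3.8]{TW14}. For $K_5$-free graphs that tree is refined along separating triplets, and the components are planar or the $8$-vertex M\"obius ladder \cite[Definition~5.2, Lemma~5.3]{STW14}. The nodes that these papers use for separating sets and bonds become bags with at most three vertices.

\begin{lemma}
\label{lem:tidy}
A component tree as in Theorem~\ref{thm:decomp} can be turned in log-space into a tidy component tree of the same graph.
\end{lemma}
\begin{proof}
We make three passes over the tree. The last two correspond to the treatment of non-facial and shared separating sets in \cite{AGGT16}, but here only the tree changes.

\smallskip\noindent
\textbf{(i) Add the leaves.}
For each edge $uv$ of $G$, attach a new leaf with bag $\{u,v\}$ to a node whose bag contains $u$ and $v$. The existing components are unchanged.

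\smallskip\noindent
\textbf{(ii) Make the separating triplets faces.}
Let $t$ be a node with $\abs{B_t}>8$, and embed its component $H$ in the plane. Each separating triplet at $t$ is a triangle of $H$ and bounds a closed disc. Since $H$ is simple, no triangle has points both strictly inside and strictly outside another. So any two of the discs are nested or have disjoint interiors. Count the whole plane as one more disc, and replace $t$ by the inclusion tree of the discs. The bag of a disc $\Delta$ consists of the vertices of $H$ in $\Delta$ that are not interior to a disc properly contained in $\Delta$.

This amounts to cutting $H$ along the triangles one after another. The result is a component tree of $H$, in which a disc shares exactly its three corners with its parent. Reattach each tree edge $a$ at $t$ to a new node whose bag contains the clique $S_a$, choosing the disc bounded by $S_a$ if $\abs{S_a}=3$. We again have a component tree of $G$.

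The component at $\Delta$ is a subgraph of $H$. Each separating triplet at $\Delta$ is the boundary of $\Delta$ or of a child of $\Delta$, so it bounds a face of this component.

\smallskip\noindent
\textbf{(iii) Remove repeated separating sets.}
Take each node $t$ and each separating set $S$ at $t$, and let $a_1,\dots,a_k$ be the tree edges at $t$ with separating set $S$. Attach a path $t,x_1,\dots,x_k$, where the $x_i$ are new nodes with bag $S$, and move the end $t$ of $a_i$ to $x_i$. The two ends of a tree edge are handled independently. The old nodes keep their components, and leaves remain leaves. The tree edges at an old node now have pairwise distinct separating sets.

\smallskip\noindent
\textbf{The result is tidy.}
The first condition holds by pass (i). A node created in pass (iii) has degree at most three, so its local graph has at most $9$ edges. Any other node with $\abs{B_t}\le8$ has a local graph with at most $\binom81+2\binom82+3\binom83=232$ edges.

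At each remaining node we draw $L_t$ on top of the plane component. If $\abs{S_a}=3$, place $a$ in the face bounded by $S_a$ and join it to the corners. If $\abs{S_a}=2$, place $a$ in the middle of the edge $S_a$. If $\abs{S_a}\le1$, add $a$ as a pendant or isolated vertex. Since the sets $S_a$ are distinct, no face or edge is needed twice. Erasing the unused edges leaves a plane drawing of $L_t$.

\smallskip\noindent
\textbf{Space.}
Passes (i) and (iii) only enumerate and relabel. In pass (ii), a face of $H$ lies in a disc exactly when it cannot be reached from the outer face, in the dual, without crossing the bounding triangle. So connectivity queries determine the bags and the inclusion tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The edges of $G$ are partitioned into bridges and biconnected blocks, which can be found in log-space by connectivity queries. Give the bridges weight zero. Each block is again $K_{3,3}$-free or $K_5$-free, so we can weight it using Theorem~\ref{thm:decomp}, Lemma~\ref{lem:tidy} and Theorem~\ref{thm:circ}. The trees have polynomial size, so the weights are polynomially bounded. Every cycle lies in one block and thus has nonzero circulation. Finally, compute the bipartition by two-coloring a spanning forest, and apply Lemma~\ref{lem:isolate}.
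\end{proof}

\section{Discussion}

Bipartiteness is used only through Lemma~\ref{lem:isolate}. So we obtain nonzero circulations on every $K_{3,3}$-free or $K_5$-free graph. By \cite{RA00,TV12}, this also recovers the $\cc{UL}$ bound of \cite{TW14} for directed reachability in these graphs. We have made no attempt to reduce the degree of the polynomial bound, which is very large.

The limit of three on the separating sets matters only at planar nodes. Without it, the projection $C_t$ of Lemma~\ref{lem:project} is still a closed walk with no repeated edge, and powers of two handle such walks when the local graph has bounded size. In a planar local graph, however, a vertex of degree four allows the projection to be a figure eight, whose two areas may cancel. It would be interesting to know whether the method can be extended to $4$-clique-sums of planar graphs.

\end{document}
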